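\documentclass[letterpaper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\begin{center}
\bfseries THE EXACT EFFICIENCY BOUND FOR THE LOCAL AVERAGE\\
TREATMENT EFFECT IN RANDOMIZED EXPERIMENTS
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine how precisely the local average treatment effect can be inferred from a completely randomized experiment with covariates and bounded outcomes. Along any sequence of distributions under which the number of compliers can be estimated, we characterize the attainable lengths of uniformly valid equal-tailed confidence intervals, including the constant. Take-up may vanish, and it may be zero for part of the population. The characterization returns the semiparametric bound in the interior of the model, and also when always-takers and never-takers are common at every covariate value. Otherwise regression adjustment can have the wrong rate, even with the true conditional means. Under one-sided noncompliance and an overlap condition, the efficient procedure soft-thresholds the regression residuals at a level set by the compliance probability. When take-up $\delta$ follows a probit model with latent coefficient of determination $R^2$, the required sample size falls from $\delta^{-2}$ to $\delta^{-(2-R^2)+o(1)}$. We construct a cross-fitted interval that is asymptotically valid for every learner, uniformly over all finite populations, and that attains the bound under prediction-level conditions. For one-sided noncompliance we verify these conditions with high-dimensional covariates.
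\end{abstract}

\section{Introduction}

Noncompliance is a major source of imprecision in randomized experiments. If a share $\delta$ of the units complies, the Wald estimator of the local average treatment effect (LATE) of \citet{IA} needs a sample size proportional to $\delta^{-2}$, and take-up below one percent does occur \citep{LMR}. The standard remedy is regression adjustment \citep{Ren,JLTZ}. \citet{Kakehi} shows that its precision depends on how well the covariates predict the transformed outcome $A=Y-\tau D$, where $\tau$ is the LATE, and proposes to predict $A$ directly. With the true conditional means, regression adjustment attains the semiparametric bound of \citet{Frolich}. This suggests that better prediction is the only remaining source of gains.

The semiparametric bound, however, does not use the inequalities that monotonicity and exclusion impose on the observed distributions \citep{BP,Kitagawa}. For units that rarely comply, these inequalities are within sampling error of binding. Several papers find that discarding or down-weighting such units reduces variance, at the price of a bias or a different estimand \citep{CS,HL,PKM}. This leaves open how short a valid interval for the original LATE can be, and which use of the covariates produces it.

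We answer both questions. Replace $A$ by a pseudo-outcome $g$ that is within a tolerance $s$ of it, where $g$ and $s$ may depend on the covariates, the treatment received, and the outcome. By exclusion, the replacement creates bias only through the compliers. By monotonicity, that bias is at most the effect of assignment on $(2D-1)s$, which the experiment estimates. Regression adjustment of $g$, widened by this estimate, therefore gives a valid interval. Theorem~\ref{thm:bound} shows that this construction is complete: a length is attainable by some valid interval if and only if it is attainable by one of these. Ordinary regression adjustment is the case $s=0$. We identify settings in which that choice is efficient, and we solve for the efficient choice under one-sided noncompliance. Theorems~\ref{thm:interval} and~\ref{thm:learn} show how to learn $g$ and $s$ from the experiment itself.

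The paper adds to the literature on covariates in experiments with noncompliance. The closest work is \citet{PKM}, who study estimators that drop or down-weight strata with few compliers and document the resulting trade-off between bias and variance. We obtain the optimal trade-off among all procedures, with coverage of the unweighted LATE and no restriction on effect heterogeneity. \citet{ACL} give uniformly valid design-based confidence sets with linear adjustment, without a lower bound on length. Our sample splitting is an unbalanced form of the conditional cross-fitting of \citet{LSLD}.

The paper also draws on the theory of optimal confidence intervals. Matching a least favorable pair of distributions with a bias-aware interval by convex duality goes back to \citet{Huber} and \citet{Donoho}; see also \citet{CL} and \citet{AK}. Learned dual functions that remain valid when misspecified are used by \citet{JLS} for partially identified parameters. In our problem the bias bound is estimated rather than assumed. The least favorable pair must account for this, and doing so yields an exact constant at each sequence of distributions.

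Section~\ref{sec:setup} defines the problem. Section~\ref{sec:bound} states the bound and its consequences. Section~\ref{sec:est} constructs the interval, and Section~\ref{sec:hd} treats high-dimensional covariates. The results are asymptotic, and we report no simulations.

\section{Setup}\label{sec:setup}

\subsection{Notation}

There are $N$ units with fixed covariates $X_i$. Under assignment $z\in\{0,1\}$, unit $i$ has the response $O_i(z)=(D_i(z),Y_i(z))\in\{0,1\}\times[0,1]$, which records the treatment received and the outcome. The assignment $Z$ is completely randomized with $N_z$ units in arm $z$, and $p_z=N_z/N\ge\underline p$ for a constant $\underline p>0$. We observe $X_i$, $Z_i$, and $(D_i,Y_i)=O_i(Z_i)$. Monotonicity and exclusion take the following form.

\begin{assumption}\label{ass:model}
Each unit is either a complier, meaning that $D_i(0)=0$ and $D_i(1)=1$, or satisfies $O_i(1)=O_i(0)$.
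\end{assumption}

A \emph{model} $P$ is a law under which the pairs $(O_i(0),O_i(1))$ satisfy Assumption~\ref{ass:model}, are independent across $i$, and are independent of $Z$. Their laws may vary arbitrarily with $i$. A finite population is a model in which every pair is deterministic. A random sample from a superpopulation is a model once we condition on its covariates.

Let $P_{i,z}$ be the law of $O_i(z)$, and let $\Var_{i,z}$ and $\Cov_{i,z}$ be computed under it. For arrays $w=(w_i)$ and $v=(v_i)$ of bounded measurable functions of the response $(d,y)$, define
\[
T_P(w)=\sum_{i=1}^N(P_{i,1}-P_{i,0})w_i,\qquad
\langle w,v\rangle=\sum_{i=1}^N\sum_{z=0}^1\frac{\Cov_{i,z}(w_i,v_i)}{p_z},\qquad
\|w\|^2=\langle w,w\rangle .
\]
Thus $T_P(w)$ is the total effect of assignment on $w$, and $\|w\|^2$ is the variance of its regression-adjusted estimator when the conditional means are known. We write $T=T_P$ when the model is clear, and we use $D$ and $Y$ also for the coordinate functions. The letter $C$ denotes constants that depend only on $\underline p$ and on the level $\alpha$ below.

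\subsection{Estimand}

Let $\pi_i$ be the probability that unit $i$ is a complier, and let $n_c=\sum_i\pi_i=T(D)$. We consider models with $n_c>0$. The LATE and the transformed outcome are
\[
\tau=\tau(P)=T(Y)/n_c\in[-1,1],\qquad A(d,y)=y-\tau d\in[-1,2],
\]
so that $T(A)=0$. For a finite population, $\tau$ is the design-based LATE.

\subsection{Confidence Intervals}

Fix $\alpha\in(0,1)$ and put $\zeta=\Phi^{-1}(1-\alpha/2)$. A sequence of possibly randomized intervals $[\hat\tau_-,\hat\tau_+]$ is \emph{valid} if
\begin{equation}\label{eq:valid}
\limsup_{N\to\infty}\ \sup_Q\ \max\bigl[Q\{\hat\tau_->\tau(Q)\},\ Q\{\hat\tau_+<\tau(Q)\}\bigr]\le\alpha/2,
\end{equation}
where $Q$ ranges over all models. It is \emph{design-valid} if \eqref{eq:valid} holds with $Q$ ranging over finite populations only.

We evaluate length along an arbitrary sequence of models $P$, suppressing the index $N$. A \emph{target length} is a deterministic sequence $r\in(0,2]$ such that
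\[
\ell=n_c\,r\to\infty .
\]
An interval \emph{attains} $r$ if $P\{\hat\tau_+\le\hat\tau_-+(1+\eta)r\}\to1$ for every $\eta>0$. We call $r$ \emph{attainable} if some valid interval attains it. The results on length use one condition on $P$.

\begin{assumption}\label{ass:first}
$n_c\to\infty$ and $\|D\|=o(n_c)$.
\end{assumption}

Assumption~\ref{ass:first} says that the number of compliers can be estimated with vanishing relative error. Under one-sided noncompliance, that is, when $D_i(0)=0$ for all $i$, we have $\|D\|^2\le n_c/p_1$. The assumption then reduces to $n_c\to\infty$.

Regression adjustment with the true conditional means has length $2\zeta\|A\|/n_c$. This is the Wald length given by the semiparametric bound for the LATE conditional on the covariates.

\section{Efficiency Bound for Covariate Adjustment}\label{sec:bound}

Call $(g,s)$ a \emph{feasible pair} if each $g_i$ takes values in $[-1,2]$, each $s_i$ takes values in $[0,3]$, and
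\[
|A(d,y)-g_i(d,y)|\le s_i(d,y)\qquad\text{for all }i,d,y.
\]
Define the signed tolerance $\sigma_i(d,y)=(2d-1)s_i(d,y)$. For a complier, the effect of assignment on $\sigma_i$ is $s_i(O_i(1))+s_i(O_i(0))$, which bounds the absolute effect on $A-g_i$. For any other unit both effects are zero. Hence, under every model $Q$,
\begin{equation}\label{eq:key}
\bigl|(Q_{i,1}-Q_{i,0})(A-g_i)\bigr|\le(Q_{i,1}-Q_{i,0})\sigma_i=\int s_i\,d|Q_{i,1}-Q_{i,0}| .
\end{equation}
The same argument applies when $A$ is replaced by $y-td$ for any $t$.

\begin{theorem}\label{thm:bound}
Suppose Assumptions~\ref{ass:model} and \ref{ass:first} hold, and let $r$ be a target length.
\begin{itemize}
\item[(i)] $r$ is attainable if and only if there is a sequence of feasible pairs with
\begin{equation}\label{eq:bound}
2T(\sigma)+2\zeta\|g\|\le\{1+o(1)\}\,\ell
\qquad\text{and}\qquad \|\sigma\|=o(\ell).
\end{equation}
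\item[(ii)] If $n_cr^2\to\infty$, then \eqref{eq:bound} is also necessary and sufficient for some design-valid interval to attain $r$.
\item[(iii)] Let $\omega$ be the infimum of $T(\sigma)+\|g\|+\|\sigma\|$ over feasible pairs, and suppose $\omega\to\infty$. Then, for all large $N$, every valid interval has length at least $\omega/(Cn_c)$ with probability at least $(1-\alpha)/2$.
\end{itemize}
\end{theorem}

\begin{proof}See Appendix~\ref{app:bound}.\end{proof}

In \eqref{eq:bound}, $\|g\|$ is the standard error for the pseudo-outcome, $T(\sigma)$ is the bias bound, and $\|\sigma\|$ is the standard error of the estimated bias bound. Part~(ii) covers all lengths of larger order than $n_c^{-1/2}$, which is the order that an experiment run on the compliers alone would give. At that order the design variance has a component that is only partially identified \citep{WWMZ}, and we do not determine the best design-valid constant. By part~(i), every target length of larger order than $\omega/n_c$ is attainable. Part~(iii) therefore shows that the optimal rate does not depend on our choice to bound the length with probability tending to one.

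\begin{remark}
The lower bound uses \eqref{eq:valid} only at two sequences of models that are contiguous to $P$, so it does not come from remote or pathological populations. Requiring equal tails costs little. An interval with total noncoverage $\alpha<1/2$ is valid at level $2\alpha$. By Theorem~\ref{thm:bound}, the best equal-tailed length exceeds any length that it attains by a factor of at most $\zeta/\Phi^{-1}(1-\alpha)$, which is about $1.19$ at $\alpha=0.05$.
\end{remark}

We first give conditions under which the classical answer stands.

\begin{corollary}\label{cor:classical}
Suppose Assumptions~\ref{ass:model} and \ref{ass:first} hold and, for a constant $\gamma>0$, either
\begin{itemize}
\item[(a)] $\gamma\le P\{D_i(z)=1\}\le1-\gamma$ for all $i$ and $z$, or
\item[(b)] $|P_{i,1}-P_{i,0}|\ge\gamma(P_{i,1}+P_{i,0})$ as measures for all $i$.
\end{itemize}
Then a target length is attainable if and only if $\limsup 2\zeta\|A\|/\ell\le1$.
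\end{corollary}

\begin{proof}See Appendix~\ref{app:cor}.\end{proof}

Case~(b) is the interior of the model. Case~(a) holds when always-takers and never-takers are both common at every covariate value, and it allows covariate cells with no compliers. In that case no rule for screening out such cells improves the attainable length.

The answer is different under one-sided noncompliance. Let $F_i$ be the law of $Y_i(0)$ given that unit $i$ is a never-taker, and put $b_i=(1-\pi_i)/(p_0p_1)$. A \emph{tube} consists of centers $m\in[0,1]^N$ and half-widths $h\in[0,1]^N$. Define
\begin{equation}\label{eq:tube}
\Omega(m,h)=2\sum_i\pi_ih_i+2\zeta\Bigl\{\sum_ib_i\int\bigl(|y-m_i|-h_i\bigr)_+^2\,dF_i(y)\Bigr\}^{1/2},
\qquad \Omega^*=\min_{m,h}\Omega(m,h).
\end{equation}
With $\operatorname{soft}_h(x)=\operatorname{sign}(x)(|x|-h)_+$, a tube gives the feasible pair
\begin{equation}\label{eq:tubepair}
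g_i(0,y)=m_i+\operatorname{soft}_{h_i}(y-m_i),\quad s_i(0,y)=h_i,\qquad
g_i(1,y)=A(1,y),\quad s_i(1,y)=0 .
\end{equation}

\begin{corollary}\label{cor:tube}
Suppose Assumption~\ref{ass:model} holds and noncompliance is one-sided. Suppose that, whenever $0<\pi_i<1$, the law of $Y_i(0)$ given that unit $i$ is a complier has a density $L_i$ with respect to $F_i$, with $\int L_i^2\,dF_i\le K$ for a constant $K$. Then a target length with $n_cr^2\to\infty$ is attained by a valid interval, or by a design-valid interval, if and only if $\limsup\Omega^*/\ell\le1$.
\end{corollary}

\begin{proof}See Appendix~\ref{app:cor}.\end{proof}

When $\Omega^*/\sqrt{n_c}\to\infty$, the efficient length is thus $\Omega^*/n_c$. The object to be predicted is an interval for the untreated outcome, and its width is charged only to the compliers. The criterion is a squared version of the insensitive loss of support vector regression with a penalized tube width \citep{SSWB}.

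\begin{remark}
The criterion \eqref{eq:tube} is convex. Let $\bar y_i$ be the mean of $F_i$, and suppose $V_0=\sum_ib_i\Var_{F_i}(y)>0$. Differentiating at $h=0$ shows that regression adjustment minimizes \eqref{eq:tube} if and only if
\[
\pi_i\ge\zeta\,b_i\,V_0^{-1/2}\int|y-\bar y_i|\,dF_i(y)\qquad\text{for every }i .
\]
With balanced arms, low take-up, binary outcomes of mean $1/2$, and $\alpha=0.05$, the threshold is about $3.9/\sqrt N$. For binary outcomes soft thresholding amounts to down-weighting a unit. For other outcomes it is nonlinear.
\end{remark}

The next result shows that the gain can be a power of $N$.

\begin{corollary}\label{cor:probit}
Fix $R,\nu\in(0,1)$, and define $k$ by $\Phi(-k)=\delta=N^{-\nu}$. Let noncompliance be one-sided, let the outcomes be fair coins independent of compliance, and let
\[
\pi_i=\Phi\bigl\{(Rx_i-k)/\sqrt{1-R^2}\bigr\},\qquad x_i=\Phi^{-1}\{i/(N+1)\}.
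\]
Some target length $r\to0$ is attainable if $\nu<1/(2-R^2)$, and none is attainable if $\nu>1/(2-R^2)$.
\end{corollary}

\begin{proof}See Appendix~\ref{app:cor}.\end{proof}

In this model the length $2\zeta\|A\|/n_c$ of regression adjustment has order $N^{\nu-1/2}$. For $1/2<\nu<1/(2-R^2)$, the semiparametrically efficient interval is uninformative, although a valid interval shrinks to a point.

\begin{example}[No covariates]
The overlap condition in Corollary~\ref{cor:tube} cannot be dropped, because the outcome can itself reveal compliance. Let noncompliance be one-sided, let never-takers have outcomes in $[1/2,1]$, and let untreated compliers have outcomes below $1/2$. Take $(g,s)=(3/4,1/4)$ on $\{0\}\times[1/2,1]$ and $(g,s)=(A,0)$ elsewhere. Then $T(\sigma)=0$ and $\|g\|^2+\|\sigma\|^2=O(n_c)$. Every target length of larger order than $n_c^{-1/2}$ is attainable, however many never-takers there are.
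\end{example}

\section{Estimator}\label{sec:est}

\subsection{Cross-fitted interval}

An \emph{adjustment} $f$ has three parts: a number $t\in[-1,1]$, a pair $(g,s)$ that is feasible with $y-td$ in place of $A$, and predictions $\mu_{w,i}(z)\in[-3,3]$ of $w_i(O_i(z))$ for each $w\in\{g,\sigma,D\}$. Its prediction errors are
\[
V_w(f)=\sum_{i=1}^N\sum_{z=0}^1\frac{P_{i,z}\{w_i-\mu_{w,i}(z)\}^2}{p_z}.
\]
They equal $\|w\|^2$ when the predictions are the conditional means. A \emph{learner} is any rule that maps the covariates of all units and the data of a training sample to an adjustment.

Choose $\kappa\to\infty$ such that $\varepsilon=\kappa^{-3}$ satisfies $N\varepsilon\to\infty$. After observing $Z$, draw at random two disjoint training samples $H_1$ and $H_2$, each with $\lceil\varepsilon N_z\rceil$ units from arm $z$. Let $f^{[q]}$ be the adjustment learned from $H_q$. We evaluate it on the fold $S^{[q]}$, where
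\[
S^{[1]}=\{1,\ldots,N\}\setminus H_1,\qquad S^{[2]}=H_1 .
\]
Let $p_z^{[q]}$ be the fraction of $S^{[q]}$ in arm $z$. For $i\in S^{[q]}$ and $w\in\{g,\sigma,D\}$, use $f^{[q]}$ to form the residual $e_{w,i}=w_i(D_i,Y_i)-\mu_{w,i}(Z_i)$, and set
\[
\hat T_w^{[q]}=\sum_{i\in S^{[q]}}\Bigl\{\mu_{w,i}(1)-\mu_{w,i}(0)+\frac{2Z_i-1}{p^{[q]}_{Z_i}}\,e_{w,i}\Bigr\},
\qquad
\hat V_w^{[q]}=\sum_{i\in S^{[q]}}\Bigl(\frac{e_{w,i}}{p^{[q]}_{Z_i}}\Bigr)^2 .
\]
With $\zeta_1=\zeta$ and $\zeta_2=\kappa$, define
\begin{align*}
\Psi(\theta)&=\sum_{q=1}^2\bigl\{\hat T_g^{[q]}-(\theta-t^{[q]})\hat T_D^{[q]}\bigr\},\\
\hat a_q(\theta)&=(\hat V_g^{[q]})^{1/2}+(\hat V_\sigma^{[q]})^{1/2}+|\theta-t^{[q]}|\,(\hat V_D^{[q]})^{1/2},\\
\rho(\theta)&=\kappa^2+\sum_{q=1}^2\bigl\{\hat T_\sigma^{[q]}+\zeta_q\hat a_q(\theta)\bigr\}.
\end{align*}
The confidence limits are
\begin{equation}\label{eq:ci}
\hat\tau_-=\inf\{\theta\in[-1,1]:\Psi(\theta)\le\rho(\theta)\},\qquad
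\hat\tau_+=\sup\{\theta\in[-1,1]:\Psi(\theta)\ge-\rho(\theta)\},
\end{equation}
where $\inf\emptyset=\infty$ and $\sup\emptyset=-\infty$. When $s=0$ and $t$ is a preliminary Wald estimate, $\mu_g$ predicts the transformed outcome directly, as in \citet{Kakehi}.

\subsection{Coverage and length}

\begin{theorem}\label{thm:interval}
Suppose Assumption~\ref{ass:model} holds.
\begin{itemize}
\item[(i)] The interval \eqref{eq:ci} is valid for every sequence of learners.
\item[(ii)] Let $r$ be a target length with $\kappa^2=o(\ell)$. Suppose that, under $P$, both learned adjustments satisfy
\begin{equation}\label{eq:learn}
\begin{gathered}
2T(\sigma)+2\zeta V_g^{1/2}\le\{1+o_p(1)\}\,\ell,\\
V_\sigma^{1/2}+|t-\tau|\,V_D^{1/2}=o_p(\ell),\qquad V_D^{1/2}=o_p(n_c).
\end{gathered}
\end{equation}
Then the interval attains $r$.
\end{itemize}
\end{theorem}

\begin{proof}See Appendix~\ref{app:interval}.\end{proof}

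Part~(i) needs no first-stage condition and no convergence of the learner. Condition \eqref{eq:learn} is the prediction-level counterpart of \eqref{eq:bound}. It concerns only the risk of the learned adjustment.

\section{High-dimensional Covariates}\label{sec:hd}

We now verify \eqref{eq:learn} under one-sided noncompliance. Let $\mathcal M,\mathcal H\subset[0,1]^N$ be finite classes of centers and half-widths, constructed from the covariates. On a training sample, choose $(\hat m,\hat h)\in\mathcal M\times\mathcal H$ to minimize
\begin{equation}\label{eq:erm}
\hat\Omega(m,h)=2N\operatorname*{ave}_{Z_i=1}h_iD_i
+2\zeta\Bigl\{\frac{N}{p_0p_1}\operatorname*{ave}_{Z_i=0}\bigl(|Y_i-m_i|-h_i\bigr)_+^2\Bigr\}^{1/2},
\end{equation}
where the averages run over the training units in the indicated arm. The learner returns $t=0$, the pair \eqref{eq:tubepair} for $(\hat m,\hat h)$ with $g_i(1,y)=y$, and the predictions $\mu_{g,i}(z)=\hat m_i$, $\mu_{\sigma,i}(z)=-\hat h_i$, and $\mu_{D,i}(z)=0$.

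\begin{theorem}\label{thm:learn}
Suppose Assumption~\ref{ass:model} holds and noncompliance is one-sided. Let $r$ be a target length with $n_cr^2\to\infty$, and suppose
\[
\min_{\mathcal M\times\mathcal H}\Omega(m,h)\le\{1+o(1)\}\,\ell,\qquad
1+\log|\mathcal H|=o(\varepsilon\ell),\qquad
\log|\mathcal M|=o(\varepsilon\ell^2).
\]
Then the interval \eqref{eq:ci} with the learner \eqref{eq:erm} attains $r$.
\end{theorem}

\begin{proof}See Appendix~\ref{app:learn}.\end{proof}

The procedure uses no knowledge of $P$ or $r$; one may take $\kappa=(\log N)^{1/3}$, so that $\varepsilon=1/\log N$. For covariates with $J$ cells, let both classes consist of the cellwise constant vectors on a grid of mesh $1/N$. Rounding a tube to this grid changes $\Omega$ by $O(1)$. Under the conditions of Corollary~\ref{cor:tube}, the interval then attains the efficient length for every model that is constant on cells, provided $\sqrt{n_c}+J\log^2N=o(\Omega^*)$.

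The number of covariates may also exceed $N$. In Corollary~\ref{cor:probit}, let $x_i=X_i'\beta$ for an unknown $j$-sparse vector $\beta\in\mathbb R^p$. The proof of that corollary uses $m_i=1/2$ and half-widths that equal $1/2$ on a half-space and $0$ off it. There are at most $p^j(N+1)^{j+1}$ such vectors. The learned interval therefore shrinks to a point whenever $\nu<1/(2-R^2)$ and $j\log(pN)\log N=o(N\delta)$.

\begin{remark}
The condition on $\mathcal H$ cannot be relaxed by more than logarithmic factors. Let $j=\lfloor\sqrt N\rfloor$, and consider fair-coin outcomes with a deterministic set $G$ of compliers, where $j/2\le|G|\le2j$. The tube with $m_i=1/2$ and $h_i=\mathbf 1\{i\notin G\}/2$ has $\Omega=0$. For $r=1/\log N$, the class of these tubes has $\log|\mathcal H|=O(\ell\log^2N)$. An interval that attained $r$ along every such sequence of sets would also attain it when units comply independently with probability $j/N$. In that model $\Omega^*$ has order $n_c$, so the interval is not valid by Corollary~\ref{cor:tube}.
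\end{remark}

\begin{thebibliography}{99}\small
\bibitem[Armstrong and Koles\'ar(2018)]{AK} Armstrong, T. B. and Koles\'ar, M. (2018). Optimal inference in a class of regression models. \emph{Econometrica} 86, 655--683.
\bibitem[Aronow et al.(2024)]{ACL} Aronow, P. M., Chang, H., and Lopatto, P. (2024). Randomization-based confidence sets for the local average treatment effect. arXiv:2404.18786.
\bibitem[Balke and Pearl(1997)]{BP} Balke, A. and Pearl, J. (1997). Bounds on treatment effects from studies with imperfect compliance. \emph{Journal of the American Statistical Association} 92, 1171--1176.
\bibitem[Cai and Low(2004)]{CL} Cai, T. T. and Low, M. G. (2004). An adaptation theory for nonparametric confidence intervals. \emph{Annals of Statistics} 32, 1805--1840.
\bibitem[Chen and Fang(2015)]{CF} Chen, L. H. Y. and Fang, X. (2015). On the error bound in a combinatorial central limit theorem. \emph{Bernoulli} 21, 335--359.
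\bibitem[Coussens and Spiess(2021)]{CS} Coussens, S. and Spiess, J. (2021). Improving inference from simple instruments through compliance estimation. arXiv:2108.03726.
\bibitem[Donoho(1994)]{Donoho} Donoho, D. L. (1994). Statistical estimation and optimal recovery. \emph{Annals of Statistics} 22, 238--270.
\bibitem[Fr\"olich(2007)]{Frolich} Fr\"olich, M. (2007). Nonparametric IV estimation of local average treatment effects with covariates. \emph{Journal of Econometrics} 139, 35--75.
\bibitem[Hazard and L\"owe(2023)]{HL} Hazard, Y. and L\"owe, S. (2023). Improving LATE estimation in experiments with imperfect compliance. Working paper.
\bibitem[Huber(1968)]{Huber} Huber, P. J. (1968). Robust confidence limits. \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete} 10, 269--278.
\bibitem[Imbens and Angrist(1994)]{IA} Imbens, G. W. and Angrist, J. D. (1994). Identification and estimation of local average treatment effects. \emph{Econometrica} 62, 467--475.
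\bibitem[Ji et al.(2023)]{JLS} Ji, W., Lei, L., and Spector, A. (2023). Model-agnostic covariate-assisted inference on partially identified causal effects. arXiv:2310.08115.
\bibitem[Jiang et al.(2026)]{JLTZ} Jiang, L., Linton, O. B., Tang, H., and Zhang, Y. (2026). Improving estimation efficiency via regression-adjustment in covariate-adaptive randomizations with imperfect compliance. \emph{Review of Economics and Statistics} 108, 774--791.
\bibitem[Kakehi(2026)]{Kakehi} Kakehi, H. (2026). Regression adjustment for ratios of treatment effects in randomized experiments. arXiv:2610.35666.
\bibitem[Kitagawa(2015)]{Kitagawa} Kitagawa, T. (2015). A test for instrument validity. \emph{Econometrica} 83, 2043--2063.
\bibitem[Lara Ibarra et al.(2021)]{LMR} Lara Ibarra, G., McKenzie, D., and Ruiz-Ortega, C. (2021). Estimating treatment effects with big data when take-up is low: An application to financial education. \emph{World Bank Economic Review} 35, 348--375.
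\bibitem[Lu et al.(2025)]{LSLD} Lu, X., Shi, L., Liu, H., and Ding, P. (2025). Conditional cross-fitting for unbiased machine-learning-assisted covariate adjustment in randomized experiments. arXiv:2508.15664.
\bibitem[Pashley et al.(2025)]{PKM} Pashley, N. E., Keele, L., and Miratrix, L. W. (2025). Improving instrumental variable estimators with poststratification. \emph{Journal of the Royal Statistical Society, Series A} 188, 765--790.
\bibitem[Ren(2024)]{Ren} Ren, J. (2024). Model-assisted complier average treatment effect estimates in randomized experiments with noncompliance. \emph{Journal of Business \& Economic Statistics} 42, 707--718.
\bibitem[Sch\"olkopf et al.(2000)]{SSWB} Sch\"olkopf, B., Smola, A. J., Williamson, R. C., and Bartlett, P. L. (2000). New support vector algorithms. \emph{Neural Computation} 12, 1207--1245.
\bibitem[Wang et al.(2020)]{WWMZ} Wang, R., Wang, Q., Miao, W., and Zhou, X. (2020). Sharp bounds for variance of treatment effect estimators in the finite population in the presence of covariates. arXiv:2011.09829.
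\end{thebibliography}

\appendix
\section*{Appendix}

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:bound}}\label{app:bound}

\begin{proof}
Sufficiency follows from Theorem~\ref{thm:interval}, whose proof does not use the present theorem. Take $\kappa=\min(\ell,N)^{1/4}$ and the learner that always returns $t=\tau(P)$, the pair in \eqref{eq:bound}, and $\mu_{w,i}(z)=P_{i,z}w_i$. The resulting interval is valid, hence design-valid, and it attains $r$.

For the lower bounds, fix $M\ge1$ and $u\in(0,2\zeta)$. We construct two models from the solution of a penalized problem. Steps~1--4 use only Assumption~\ref{ass:first} and $\ell\to\infty$.

\medskip\noindent\textbf{Step 1: A penalized problem.}

Let $\mathcal K$ be the convex set of all bounded measurable pairs with $|A-g|\le s$. For $\lambda>0$, define
\[
J_\lambda(g,s)=4\lambda T(\sigma)+\|(g,s)\|_*^2,\qquad \|(g,s)\|_*^2=\|g\|^2+M\|\sigma\|^2 .
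\]
Clipping $g$ to $[-1,2]$ and then $s$ to $[0,3]$ maps $\mathcal K$ into the feasible pairs. It does not increase $T(\sigma)$, by \eqref{eq:key}. It does not increase the variances, because clipping is $1$-Lipschitz. Up to null sets, on which we may set $(g,s)=(A,0)$, the feasible pairs form a closed bounded convex subset of the Hilbert space $\prod_iL^2(P_{i,0}+P_{i,1})^2$. The convex continuous functional $J_\lambda$ therefore has a feasible minimizer, which also minimizes it over $\mathcal K$.

Let $x$ and $x'$ be feasible minimizers at $\lambda$ and $\lambda'$. Since $J_\lambda$ is quadratic and $\mathcal K$ is convex, $J_\lambda(x')\ge J_\lambda(x)+\|x-x'\|_*^2$. Adding the symmetric inequality and using $0\le T(\sigma)\le6N$ gives $\|x-x'\|_*^2\le12N|\lambda-\lambda'|$. Hence $W(\lambda)=\|x\|_*^2$ is well defined and continuous. Also $W(\lambda)\le J_\lambda(A,0)=\|A\|^2$.

Let $\lambda$ be the smallest number in $[\sqrt\ell,\infty)$ with $W(\lambda)\le u^2\lambda^2$. Let $(g,s)$ be a feasible minimizer at this $\lambda$, and write
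\[
B=T(\sigma),\qquad W=W(\lambda),\qquad \Gamma=2B+W/\lambda .
\]
Either $W=u^2\lambda^2$ or $\lambda=\sqrt\ell$. In both cases,
\begin{equation}\label{eq:gamma}
2B+u\sqrt W\le\Gamma+u^2\sqrt\ell .
\end{equation}

\medskip\noindent\textbf{Step 2: First-order conditions.}

Put $v^\pm=(M\sigma\pm g)/(2\lambda)$. Then
\begin{equation}\label{eq:v}
\|v^\pm\|\le\sqrt{MW}/\lambda\le u\sqrt M,\qquad \sup_{i,d,y}|v_i^\pm(d,y)|\le3M/\lambda\to0 .
\end{equation}
Fix a unit $i$, a value $d$, and a measurable set $E\subset\{d\}\times[0,1]$. Let $\chi$ be the array that equals $(2d-1)\mathbf 1_E$ for unit $i$ and zero for the other units. For $\eta>0$, the pair $(g\pm\eta\chi,\ s+\eta|\chi|)$ lies in $\mathcal K$, and its signed tolerance is $\sigma+\eta\chi$. The derivative of $J_\lambda$ at $\eta=0$ is nonnegative, so
\begin{equation}\label{eq:foc1}
T(\chi)+\langle v^\pm,\chi\rangle\ge0 .
\end{equation}
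The pair $(g-\eta(A-g),\ (1+\eta)s)$ lies in $\mathcal K$ for $|\eta|<1$. The derivative along this path vanishes, so $4\lambda B-2\langle g,A-g\rangle+2M\|\sigma\|^2=0$. Equivalently,
\begin{equation}\label{eq:foc2}
\langle g,A\rangle=\lambda\Gamma .
\end{equation}

\medskip\noindent\textbf{Step 3: Two models and their LATEs.}

Define
\[
\frac{dQ^\pm_{i,z}}{dP_{i,z}}=1+\frac{2z-1}{p_z}\bigl(v_i^\pm-P_{i,z}v_i^\pm\bigr).
\]
By \eqref{eq:v}, these densities tend to one uniformly, so they define probability laws for large $N$. For every bounded array $w$,
\begin{equation}\label{eq:shift}
T_{Q^\pm}(w)=T(w)+\langle v^\pm,w\rangle .
\end{equation}
By \eqref{eq:foc1}, the measure $Q^\pm_{i,1}-Q^\pm_{i,0}$ is nonnegative on $\{d=1\}$ and nonpositive on $\{d=0\}$. These laws therefore come from a model $Q^\pm$, as follows. Always-takers receive the restriction of $Q^\pm_{i,0}$ to $\{d=1\}$. Never-takers receive the restriction of $Q^\pm_{i,1}$ to $\{d=0\}$. Compliers receive any coupling of the positive and negative parts of $Q^\pm_{i,1}-Q^\pm_{i,0}$, which have equal mass.

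By \eqref{eq:v}, \eqref{eq:shift}, and Assumption~\ref{ass:first}, $T_{Q^\pm}(D)=n_c\{1+o(1)\}$. By \eqref{eq:foc2} and \eqref{eq:shift},
\[
T_{Q^+}(A)-T_{Q^-}(A)=\Gamma .
\]
Since $T(A)=0$, \eqref{eq:key} gives $|T(g)|\le B$. Applying \eqref{eq:key} under $Q^\pm$ then gives
\[
|T_{Q^\pm}(A)|\le|T_{Q^\pm}(g)|+T_{Q^\pm}(\sigma)\le2B+\|v^\pm\|(\|g\|+\|\sigma\|)\le2\sqrt M\,\Gamma .
\]
The LATEs $\tau^\pm=\tau(Q^\pm)$ equal $\tau+T_{Q^\pm}(A)/T_{Q^\pm}(D)$. Hence
\begin{equation}\label{eq:sep}
\tau^+-\tau^-=\{1+o(1)\}\,\Gamma/n_c .
\end{equation}

\medskip\noindent\textbf{Step 4: The models are hard to distinguish.}

Given $Z$, the data have a product law. The likelihood ratio $\Lambda^\pm$ of the data under $Q^\pm$ relative to $P$ therefore satisfies
\begin{equation}\label{eq:contig}
\E_P\{(\Lambda^\pm)^2\mid Z\}=\prod_i\Bigl\{1+\frac{\Var_{i,Z_i}(v_i^\pm)}{p_{Z_i}^2}\Bigr\}\le\exp(Mu^2/\underline p).
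\end{equation}
By the Cauchy--Schwarz inequality, data events whose probability vanishes under $P$ also have vanishing probability under $Q^\pm$.

Next write $dQ^+_{i,Z_i}/dQ^-_{i,Z_i}=1+\xi_i$. The $\xi_i$ tend to zero uniformly, and the sum of their second moments under $Q^-$ given $Z$ is $\{1+o(1)\}I(Z)$, where
\[
I(Z)=\sum_i\frac{\Var_{i,Z_i}(g_i)}{\lambda^2p_{Z_i}^2}.
\]
The mean of $I(Z)$ is $\|g\|^2/\lambda^2\le u^2$. Its summands are $O(\lambda^{-2})$, so its variance under complete randomization is $O(\lambda^{-2})$. Thus $I(Z)\le u^2+\lambda^{-1/2}$ with probability tending to one. Lemma~\ref{lem:test} applies along every sequence of assignments that satisfy this inequality. It follows that the two error probabilities of any test between $Q^-$ and $Q^+$ have a sum of at least $2\Phi(-u/2)-o(1)$. Since $u<2\zeta$, we have $2\Phi(-u/2)>\alpha$.

\medskip\noindent\textbf{Proof of necessity in parts~(i) and~(ii).}

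Suppose an interval attains $r$, and fix $\eta>0$. If the interval is valid, then
\begin{equation}\label{eq:tails}
Q^-(\hat\tau_->\tau^-+\eta r)\le\alpha/2+o(1),\qquad
Q^+(\hat\tau_+<\tau^+-\eta r)\le\alpha/2+o(1).
\end{equation}
The same holds if it is design-valid and $n_cr^2\to\infty$. To see this, draw a finite population from $Q^\pm$. It has $n_c\{1+o_p(1)\}$ compliers. The sum over its compliers of $Y_i(1)-Y_i(0)-\tau^\pm$ has mean zero and variance $O(n_c)$. Its LATE is therefore $\tau^\pm+O_p(n_c^{-1/2})=\tau^\pm+o_p(r)$. Applying design-validity conditionally on this population gives \eqref{eq:tails}.

Suppose that $\Gamma\ge(1+4\eta)\ell$ along a subsequence. By \eqref{eq:sep}, eventually $\tau^+-\tau^->(1+3\eta)r$. Consider the test that chooses $Q^+$ when $\hat\tau_->\tau^-+\eta r$. By \eqref{eq:contig}, $\hat\tau_+\le\hat\tau_-+(1+\eta)r$ with $Q^+$-probability tending to one. On this event, $\hat\tau_+\ge\tau^+-\eta r$ implies that the test chooses $Q^+$. By \eqref{eq:tails}, its error probabilities sum to at most $\alpha+o(1)$, which contradicts Step~4.

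Hence $\limsup\Gamma/\ell\le1$. By \eqref{eq:gamma}, for each fixed $M$ and $u$ there are feasible pairs with
\[
2T(\sigma)+u\bigl(\|g\|^2+M\|\sigma\|^2\bigr)^{1/2}\le\{1+o(1)\}\,\ell .
\]
Letting $M\to\infty$ and $u\uparrow2\zeta$ sufficiently slowly with $N$ gives \eqref{eq:bound}.

\medskip\noindent\textbf{Proof of part~(iii).}

Apply Steps~1--4 with $M=1$ and $\ell=\omega$. By \eqref{eq:contig}, we can fix $u\le\min(1,\zeta)$, depending only on $\alpha$ and $\underline p$, so that both data laws are within $(1-\alpha)/5$ of that under $P$ in total variation. Validity gives
\[
P(\hat\tau_-\le\tau^-,\ \hat\tau_+\ge\tau^+)\ge3(1-\alpha)/5-o(1).
\]
Since $2B+u\sqrt W\ge u\omega/2$, \eqref{eq:gamma} and \eqref{eq:sep} give $\tau^+-\tau^-\ge u\omega/(3n_c)$ for large $N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:interval}}\label{app:interval}

\begin{proof}
Fix $q$. Condition on the sets $S^{[q]}$ and $H_q$ and on the assignments and responses outside $S^{[q]}$. Then $f^{[q]}$ is fixed, the assignment within $S^{[q]}$ is completely randomized, and the responses within $S^{[q]}$ keep their laws. Moreover $p_z^{[q]}=p_z+o(1)$, because $N\varepsilon\to\infty$. Lemma~\ref{lem:fold} therefore applies to the residuals in fold $q$. Write $T_w^{[q]}$ for the part of the sum $T(w)$ over $S^{[q]}$, with $w$ taken from $f^{[q]}$. Write $v_w^{[q]}$ for the quantity $v$ in the lemma.

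\medskip\noindent\textbf{Proof of part~(i).}

Let $P$ be any model. Sum \eqref{eq:key} over each fold, with $y-t^{[q]}d$ in place of $A$, and use $T(Y)=\tau T(D)$. This gives
\begin{equation}\label{eq:moment}
\Bigl|\sum_q\bigl\{T_g^{[q]}-(\tau-t^{[q]})T_D^{[q]}\bigr\}\Bigr|\le\sum_qT_\sigma^{[q]} .
\end{equation}
Let $\Delta_q$ be the estimation error of $\hat T_g^{[q]}-(\tau-t^{[q]})\hat T_D^{[q]}+\hat T_\sigma^{[q]}$, and let $a_q$ be its conditional standard deviation. If $\hat\tau_+<\tau$, then $\Psi(\tau)+\rho(\tau)<0$. By \eqref{eq:moment}, this implies
\[
\Delta_q+\zeta_q\hat a_q(\tau)+\kappa^2/2<0\qquad\text{for some }q .
\]
Lemma~\ref{lem:fold}(i)--(ii) and Minkowski's inequality give $\E\{a_q-\hat a_q(\tau)\}_+^2\le C$. Outside an event of probability $C/\kappa$, we thus have $a_q\le\hat a_q(\tau)+\sqrt\kappa$. For large $N$, $\zeta_q\sqrt\kappa\le\kappa^2/4$. It remains to bound the conditional probability that $\Delta_q<-\zeta_qa_q-\kappa^2/4$.

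For $q=2$, Chebyshev's inequality gives the bound $\kappa^{-2}$. For $q=1$ and $a_1\le\kappa$, it gives $16\kappa^{-2}$. For $q=1$ and $a_1>\kappa$, Lemma~\ref{lem:fold}(iii) gives $\alpha/2+C/\kappa$. Hence $P(\hat\tau_+<\tau)\le\alpha/2+C/\kappa$ for large $N$, uniformly over models and learners. The argument for $\hat\tau_-$ is symmetric.

\medskip\noindent\textbf{Proof of part~(ii).}

The summands of $T(\sigma)$ and $V_w$ are nonnegative. In the first fold, therefore, $T_\sigma^{[1]}\le T(\sigma^{[1]})$ and $v_w^{[1]}\le\{1+o(1)\}V_w(f^{[1]})$. Given $H_2$ and its data, $S^{[2]}$ is a uniformly random subset of the other units of size $O(\varepsilon N)$. Markov's inequality gives
\[
T_\sigma^{[2]}=O_p(\varepsilon)\,T(\sigma^{[2]}),\qquad v_w^{[2]}=O_p(\varepsilon)\,V_w(f^{[2]}).
\]
By Lemma~\ref{lem:fold},
\[
\hat T_w^{[q]}=T_w^{[q]}+O_p\bigl\{(v_w^{[q]})^{1/2}\bigr\},\qquad
(\hat V_w^{[q]})^{1/2}=(v_w^{[q]})^{1/2}+O_p(1).
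\]
Combine these facts with \eqref{eq:learn} and \eqref{eq:moment}, and use $\kappa\sqrt\varepsilon\to0$, $\kappa^2=o(\ell)$, and $\ell\le2n_c$. We obtain
\begin{gather*}
\rho(\tau)\le\ell/2+o_p(\ell),\qquad \Psi(\tau)=O_p(\ell),\\
\sum_q\hat T_D^{[q]}=n_c\{1+o_p(1)\},\qquad \sum_q\zeta_q(\hat V_D^{[q]})^{1/2}=o_p(n_c).
\end{gather*}
Put $x=n_c(\theta-\tau)$. Then $\Psi(\theta)=\Psi(\tau)-x+o_p(1)|x|$ and $\rho(\theta)\le\rho(\tau)+o_p(1)|x|$, uniformly in $\theta$. Every $\theta$ with $\Psi(\theta)\ge-\rho(\theta)$ thus satisfies
\[
x-o_p(1)|x|\le\Psi(\tau)+\ell/2+o_p(\ell).
\]
The right side is $O_p(\ell)$, so $n_c(\hat\tau_+-\tau)\le\Psi(\tau)+\ell/2+o_p(\ell)$. In the same way, $n_c(\hat\tau_--\tau)\ge\Psi(\tau)-\ell/2-o_p(\ell)$. Subtracting proves the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:learn}}\label{app:learn}

\begin{proof}
Each arm of a training sample is a simple random sample of $n\ge\underline p\varepsilon N$ units, independent of the potential responses. Let $\xi_1,\ldots,\xi_N\in[0,1]$ be independent, and let $\bar\xi$ be their average over such a sample. By Maclaurin's inequality, $\E e^{\theta n\bar\xi}\le(N^{-1}\sum_i\E e^{\theta\xi_i})^n$ for every real $\theta$. The Chernoff bounds for independent sampling therefore apply. For $\eta\in(0,1)$ and $x>0$, they give
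\[
\Pr\bigl\{|\bar\xi-\E\bar\xi|>\eta\,\E\bar\xi+Cx/(\eta n)\bigr\}\le2e^{-x}.
\]
Choose $x_0\to\infty$ with $x_0=o(\varepsilon\ell)$. Apply the bound to the first average in \eqref{eq:erm} with $x=x_0+\log|\mathcal H|$, and to the second with $x=x_0+\log|\mathcal H|+\log|\mathcal M|$. After multiplication by $N$, the additive errors are $o(\ell)$ and $o(\ell^2)$.

The first term of \eqref{eq:erm} has mean $2\sum_i\pi_ih_i$. The mean of the expression in braces differs from its counterpart in \eqref{eq:tube} only through the compliers, hence by $O(n_c)=o(\ell^2)$. By the union bound, with probability tending to one,
\[
|\hat\Omega(m,h)-\Omega(m,h)|\le\eta\,\Omega(m,h)+o(\ell)\qquad\text{on }\mathcal M\times\mathcal H .
\]
Since $\eta$ is arbitrary, $\Omega(\hat m,\hat h)\le\{1+o_p(1)\}\ell$.

For the returned adjustment, $T(\sigma)=\sum_i\pi_i\hat h_i$, and $V_g$ is the expression in braces in \eqref{eq:tube} plus $O(n_c)$. The residuals of $\sigma$ and $D$ vanish except for treated compliers, so $V_\sigma+V_D=O(n_c)$. Since $\sqrt{n_c}=o(\ell)$ and $\ell\le2n_c$, condition \eqref{eq:learn} holds. Finally, $\varepsilon\ell\to\infty$ implies $\kappa^2=o(\ell)$. Theorem~\ref{thm:interval}(ii) completes the proof.
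\end{proof}

\subsection{Proofs of the corollaries}\label{app:cor}

\begin{proof}[Proof of Corollary~\ref{cor:classical}]
The pair $(A,0)$ gives sufficiency. For necessity, take pairs that satisfy \eqref{eq:bound}. It suffices to show $\|A-g\|=o(\ell)$, and we have $\|A-g\|^2\le\sum_{i,z}P_{i,z}s_i^2/p_z$.

In case~(a), let primes denote an independent copy under $P_{i,z}$. Then
\[
\Var_{i,z}(\sigma_i)=\tfrac12\E(\sigma_i-\sigma_i')^2\ge\tfrac12\E\bigl[(s_i+s_i')^2\mathbf 1\{D\ne D'\}\bigr]\ge\gamma P_{i,z}s_i^2 .
\]
Hence $\|A-g\|^2\le\|\sigma\|^2/\gamma=o(\ell^2)$. In case~(b), \eqref{eq:key} and $s\le3$ give $\|A-g\|^2\le3T(\sigma)/(\gamma\underline p)=O(\ell)=o(\ell^2)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tube}]
For the pair \eqref{eq:tubepair}, we have $2T(\sigma)+2\zeta\|g\|\le\Omega(m,h)+C\sqrt{n_c}$ and $\|\sigma\|\le C\sqrt{n_c}$. Since $\sqrt{n_c}=o(\ell)$, sufficiency follows from Theorem~\ref{thm:bound}. Necessity follows from the same theorem once we show that every feasible pair satisfies
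\begin{equation}\label{eq:compare}
\Omega^*\le2T(\sigma)+2\zeta x,\qquad x=\|g\|+\sqrt{1+K}\,\|\sigma\| .
\end{equation}

Fix $\lambda>0$ and define
\[
U_i=\min_{m\in\mathbb R,\ h\ge0}\Bigl\{4\lambda\pi_ih+b_i\int(|y-m|-h)_+^2\,dF_i\Bigr\}.
\]
The minimum is attained in $[0,1]^2$, and it is zero if $\pi_i\in\{0,1\}$. Consider a unit with $0<\pi_i<1$. Drop its index, restrict $g$ and $s$ to $d=0$, and take moments under $F$. Let $\psi=\operatorname{soft}_h(y-m)$ at the minimizer. The first-order conditions are $\E\psi=0$ and $b\,\E|\psi|\le2\lambda\pi$, with equality if $h>0$. Since $\E(y\psi)=\E\psi^2+h\,\E|\psi|$, they imply
\[
U=2b\,\E(y\psi)-b\,\E\psi^2 .
\]
The function $|\psi|-L\,\E|\psi|$ has mean zero and second moment at most $(1+K)\E\psi^2$. Using $|y-g|\le s$, we get
\[
\E(y\psi)\le\E(g\psi)+\E(s|\psi|)
\le\E|\psi|\,\E(sL)+(\E\psi^2)^{1/2}\bigl\{\operatorname{sd}(g)+\sqrt{1+K}\operatorname{sd}(s)\bigr\}.
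\]
Therefore
\[
U\le4\lambda\pi\,\E(sL)+b\bigl\{\operatorname{sd}(g)+\sqrt{1+K}\operatorname{sd}(s)\bigr\}^2 .
\]

By \eqref{eq:key}, the terms $\pi\,\E(sL)$ sum to at most $T(\sigma)$. Both $P_{i,0}$ and $P_{i,1}$ dominate $(1-\pi_i)F_i$ on $\{d=0\}$. Hence $\sum_ib_i\Var_{F_i}(g_i)\le\|g\|^2$ and $\sum_ib_i\Var_{F_i}(s_i)\le\|\sigma\|^2$. Minkowski's inequality gives $\sum_iU_i\le4\lambda T(\sigma)+x^2$. Since $2\zeta\sqrt V\le V/(2\lambda)+2\zeta^2\lambda$ for $V\ge0$,
\[
\Omega^*\le\frac{1}{2\lambda}\sum_iU_i+2\zeta^2\lambda\le2T(\sigma)+\frac{x^2}{2\lambda}+2\zeta^2\lambda .
\]
Taking the infimum over $\lambda$ proves \eqref{eq:compare}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:probit}]
Corollary~\ref{cor:tube} applies with $K=1$. Any attainable $r\to0$ may be increased to $\max(r,n_c^{-1/4})$. Thus some $r\to0$ is attainable if and only if $\Omega^*=o(n_c)$.

Let $(x,x^*)$ be standard bivariate normal with correlation $R$, so that $\pi_i=\Pr(x^*>k\mid x=x_i)$. By monotonicity, sums of $\pi_i$ or of $1$ over an interval of values of $x_i$ differ by $O(1)$ from $N$ times the corresponding expectation. In particular $n_c=N\delta+O(1)$. Given $x^*>k$, we have $x=Rk+O_p(1)$. For fixed small $\eta>0$, the units with $|x_i-Rk|>\eta k$ therefore contribute $o(n_c)$ to $\sum_i\pi_i$. We also use $\Phi(-ak)=\delta^{a^2+o(1)}$ for fixed $a>0$.

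Suppose $\nu<1/(2-R^2)$. Take $m_i=1/2$, and take $h_i=1/2$ if $x_i<(R-\eta)k$ and $h_i=0$ otherwise. Then
\[
\Omega(m,h)/n_c\le o(1)+\bigl\{N\delta^{2-(R-\eta)^2+o(1)}\bigr\}^{-1/2},
\]
which tends to zero for small $\eta$.

Now suppose $\nu>1/(2-R^2)$ and that some tubes have $\Omega(m,h)=o(n_c)$. The units with $h_i\ge1/4$ then contribute $o(n_c)$ to $\sum_i\pi_i$. Hence the units with $h_i<1/4$ and $x_i\le(R+\eta)k$ contribute $\{1-o(1)\}n_c$. For large $N$ each of them has $\pi_i\le\delta^{1-R^2-2\eta}$, so there are at least $N\delta^{R^2+2\eta}/2$ of them. Each adds at least $b_i/32\ge1/16$ to the sum under the root in \eqref{eq:tube}. It follows that
\[
\Omega(m,h)/n_c\ge C^{-1}\bigl(N\delta^{2-R^2-2\eta}\bigr)^{-1/2}.
\]
For small $\eta$ the right side diverges, a contradiction.
\end{proof}

\section{Lemmas}

\subsection{Lemma~\ref{lem:fold}: Estimation within a fold}

\begin{lemma}\label{lem:fold}
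Consider a completely randomized experiment with $n$ units and arm fractions $p_z\ge\underline p/2$. Let the pairs $(e_i(0),e_i(1))$ be independent, independent of the assignment, and bounded by a numerical constant. Define
\begin{gather*}
\Delta=\sum_i\frac{2Z_i-1}{p_{Z_i}}e_i(Z_i)-\sum_i\E\{e_i(1)-e_i(0)\},\\
v=\sum_{i,z}\frac{\E e_i(z)^2}{p_z},\qquad \hat v=\sum_i\frac{e_i(Z_i)^2}{p_{Z_i}^2},
\end{gather*}
and let $a^2=\Var\Delta$. Then the following statements hold.
\begin{itemize}
\item[(i)] $\E\Delta=0$ and $a^2\le vn/(n-1)\le v+C$.
\item[(ii)] $\E(\sqrt{\hat v}-\sqrt v)^2\le C$.
\item[(iii)] If $a>0$, then $\sup_x|\Pr(\Delta\le ax)-\Phi(x)|\le C/a$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Proof of part~(i).} Unbiasedness is immediate. We have $\E\Var(\Delta\mid Z)=\sum_{i,z}\Var\{e_i(z)\}/p_z$. Neyman's variance formula, applied to the means, gives
\[
\Var\E(\Delta\mid Z)\le\frac n{n-1}\sum_{i,z}\frac{\{\E e_i(z)\}^2}{p_z}.
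\]
Add the two terms and use $v\le Cn$.

\textbf{Proof of part~(ii).} Apply part~(i) to the variables $(2z-1)e_i(z)^2/p_z$. This gives $\E\hat v=v$ and $\Var\hat v\le Cv$. If $v>0$, use $(\sqrt{\hat v}-\sqrt v)^2\le(\hat v-v)^2/v$. If $v=0$, then $\hat v=0$ almost surely.

\textbf{Proof of part~(iii).} We use Theorem~1.1 of \citet{CF}. Let $(\xi_{ij})$ be an $n\times n$ array of independent variables whose matrix of means has zero row and column sums, and let $\varpi$ be an independent uniform permutation. The theorem states that $\sum_i\xi_{i\varpi(i)}$ has variance
\[
a^2=\frac1n\sum_{i,j}\Var\xi_{ij}+\frac1{n-1}\sum_{i,j}(\E\xi_{ij})^2,
\]
and that its standardized law is within $451\,n^{-1}a^{-3}\sum_{i,j}\E|\xi_{ij}|^3$ of the standard normal law in Kolmogorov distance.

In row $i$, take independent copies of $e_i(1)/p_1$ in the first $np_1$ columns and of $-e_i(0)/p_0$ in the others. Subtract deterministic row and column effects so that the means are doubly centered. The resulting sum has the law of $\Delta$, and the entries are bounded by $C$. Hence $n^{-1}\sum_{i,j}\E|\xi_{ij}|^3\le Ca^2$, which proves the claim.
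\end{proof}

\subsection{Lemma~\ref{lem:test}: Testing between nearby product laws}

\begin{lemma}\label{lem:test}
For each $N$, let $Q^-$ and $Q^+$ be product laws with coordinatewise likelihood ratios $1+\xi_i$. Suppose $\max_i\sup|\xi_i|\to0$ and $\limsup\sum_i\E_{Q^-}\xi_i^2\le u^2$. Then the two error probabilities of any test between them have a sum of at least $2\Phi(-u/2)-o(1)$.
\end{lemma}

\begin{proof}
Passing to a subsequence, assume $\sum_i\E_{Q^-}\xi_i^2\to u_0^2\le u^2$. Under $Q^-$, the $\xi_i$ are independent, centered, and uniformly small. Thus $\sum_i\xi_i$ converges in law to $\mathcal N(0,u_0^2)$ by Lindeberg's theorem, and $\sum_i\xi_i^2\to u_0^2$ in probability. By Taylor expansion, the logarithm of the likelihood ratio $\Lambda=\prod_i(1+\xi_i)$ converges in law to $\mathcal N(-u_0^2/2,u_0^2)$. The smallest sum of error probabilities is $\E_{Q^-}\min(1,\Lambda)$, which converges to $2\Phi(-u_0/2)\ge2\Phi(-u/2)$.
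\end{proof}

\end{document}
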